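# Continuity and computability of streaming data transductions: divisibility, subwords and optimal moduli

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previous results

Exibard, Filiot, Lhote and Reynier [1] study one-way nondeterministic register transducers with guessing (NRT) on infinite data words. They prove that functionality, continuity, uniform continuity and the corresponding computability properties are decidable over decidable oligomorphic domains. The problems are PSPACE-complete over polynomially decidable oligomorphic domains and over (ℕ,<), and the decision procedures transfer to quantifier-free interpretations. They give no procedure for Cauchy continuity over (ℕ,<). They leave open the case of non-tree-like substructures of oligomorphic structures.

For the more expressive two-way transducers with look-ahead, continuity and uniform continuity are PSPACE-complete over *finite* alphabets [2].

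The other results I know for non-oligomorphic domains concern emptiness or register-bounded synthesis. They cover linear orders, the products ℕᵈ and the prefix order [3–6]. Michaliszyn [7] recently proved that Büchi emptiness is PSPACE-complete for prefix and suffix constraints with *positive* infix constraints. It becomes undecidable when infix incomparability is added.

We extend the main theorem of [1] to a stronger transducer model, to two new classes of domains, and to quantitative continuity. We also show that continuity can be undecidable over a domain where emptiness, functionality and uniform continuity are in PSPACE.

### Domains

A *domain* is a countably infinite structure with equality and finitely many relations and constants.

A domain D is *oligomorphic* if its automorphism group has finitely many orbits on each Dᵏ. It has *effective orbits* if the orbits of Dᵏ have codes of computably bounded length, and one can decide whether a string is a code, whether an atomic formula holds in a coded orbit, and whether one coded orbit projects onto another. It has *polynomial orbits* if the codes have length polynomial in k and these tests are in PSPACE.

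The decidable and polynomially decidable domains of [1] have effective and polynomial orbits, respectively: use formulas defining the orbits as codes.

A poset is *finitary* if it is countable, has a least element ⊥, and every set ↓p = {q : q ≤ p} is finite. Its signature is (≤,⊥). Two examples are central:

- **Fin**, the finite subsets of ℕ under inclusion;
- **Sub**, the set {a,b}\* under the scattered subword order ≼.

An *embedding* preserves and reflects the order. Every finitary poset embeds in Fin via p ↦ ↓p.

A domain is *effectively presented* if its elements have a decidable set of codes on which the relations are decidable. For a finitary poset we also require ↓p to be computable from p.

### Continuity and computability

Positions start at 0. We write x∧y for the longest common prefix, and use the distance dist(x,y) = 2^(−|x∧y|). Let f be a partial function on infinite words.

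- It is *Cauchy continuous* if it maps Cauchy sequences in its domain to Cauchy sequences.
- It is *θ-Hölder* if dist(f(x),f(y)) ≤ C·dist(x,y)^θ for some constant C. The case θ = 1 is Lipschitz continuity.
- Its *optimal modulus* m_f(i) is the least n such that |x∧y| ≥ n implies |f(x)∧f(y)| ≥ i, or ∞ if there is none.

As in [1], f is *computable* if a Turing machine reading x ∈ dom f writes f(x) in the limit. It is *Cauchy computable* if the machine also writes an infinite word on every input in the closure of dom f. It is *uniformly computable* if a computable function of i bounds the input read before i letters are written. Each property implies the corresponding continuity property [1].

### New results

*Streaming register transducers* (SRT, Section 2) extend NRT with copyless string variables, in the style of [8,9]. They can, for example, reverse or duplicate unbounded blocks of data.

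**Theorem A.** Let D be one of the following:

- **(O)** an oligomorphic domain with effective orbits;
- **(N)** (ℕ,<,0);
- **(U)** a finitary poset in which Fin embeds;
- **(W)** a finitary well-quasi-ordered poset in which Sub embeds.

The following hold for SRT over D.

1. Emptiness and functionality are decidable. For functional SRT, so are continuity, Cauchy continuity, uniform continuity and θ-Hölder continuity, where the rational θ > 0 is part of the input. All these problems are PSPACE-complete, assuming polynomial orbits in case (O).
2. If the function f is uniformly continuous, then m_f is effectively Presburger-definable, and m_f(i) = λi + O(1) for a computable rational λ ≥ 0. Moreover, f is θ-Hölder exactly when θλ ≤ 1.
3. If D is effectively presented, then f is computable, Cauchy computable or uniformly computable exactly when it has the corresponding continuity property. A machine can be constructed from the transducer. In the uniform case it attains the optimal modulus m_f.

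Class (U) contains **finite sets under inclusion** and **positive integers under divisibility**. It also contains the **infix order** on at least two letters. To see this, enumerate Fin as p₁,p₂,… and define recursively W(pₙ) = b aⁿ b ∏_{q<pₙ} W(q). Then W(q) is an infix of W(p) exactly when q ≤ p.

Class (W) contains the **subword order** over every finite alphabet with at least two letters, by Higman's lemma. By Kruskal's theorem it also contains **finite ordered trees** labelled by such an alphabet, including the empty tree, under homeomorphic embedding.

No domain in (U) or (W) is covered by [1]. It is not oligomorphic, because |↓p| is unbounded. It contains every finite poset, so it has 2^Ω(k²) quantifier-free k-types, whereas quantifier-free interpretations in (ℕ,<) have 2^O(k log k). These domains are substructures of the random poset, which is oligomorphic. They therefore fall under the open question of [1].

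Case (O) also improves a complexity bound. For bit vectors with xor, [1] suggests an EXPSPACE bound. The orbit of a k-tuple is coded by a basis of its space of linear dependencies, which takes k² bits. The orbits are thus polynomial and the problems are PSPACE-complete.

The hypotheses of (U) and (W) cannot be weakened to "Sub embeds".

**Theorem B.**

1. Emptiness, functionality and the optimal modulus of a given SRT are the same over all finitary posets in which Sub embeds. Over each of these posets, emptiness, functionality, uniform continuity and θ-Hölder continuity are PSPACE-complete.
2. Over some effectively presented poset of this kind, continuity, Cauchy continuity and computability of functional NRT are undecidable.

We use Ramsey's theorem to find loops, as [1] does for ℕ, and we detect mismatches by counting output positions, as in [1,8]. The main new ingredient is the loop criterion for partial orders in Section 4.

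## 2. Reduction to a limit problem

A *system* has finitely many states, some initial and some accepting, and a finite set X of registers. Each transition carries a weight vector of natural numbers and a quantifier-free guard relating old and new register values. A *configuration* is a state together with a register valuation. A run is *accepting* if it is infinite, starts in an initial state with arbitrary register values, visits accepting states infinitely often, and has finite total weight.

An *SRT* is a system without weights, with a distinguished register `in` and finitely many string variables, one of which is `out`.

- A step reads the value that `in` has at its start.
- String variables are initially empty.
- Each transition simultaneously replaces each string variable by a concatenation of string variables and new register values.
- Each string variable occurs at most once in all these right-hand sides together. The right-hand side for `out` begins with `out`.

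The SRT relates the input of an accepting run to the limit of `out`, provided this limit is infinite. Every NRT is an SRT whose only string variable is `out`.

The systems we construct may be exponentially large, but they are *succinct*. This means that they have polynomially many registers, and that their states and transitions have polynomial-length descriptions recognisable in polynomial space.

**Lemma 1.** For every SRT T there is a succinct system J, with scalar weights and a register `val` that never changes, with the following property. J has an accepting run on x with weight i and `val` = a if and only if T relates x to some y with y[i] = a. After an accepting state of J, all weights are zero.

*Proof.* J simulates T and nondeterministically colours each newly created letter 0, 1 or 2. A letter coloured 1 must equal `val`. The weight of a step is the number of letters it colours 0.

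For each string variable, J requires the colour word to lie in 0\*(ε+1)2\* and remembers which colours occur. It forbids discarding a variable that contains colour 0 or 1.

At some moment J checks that `out` contains colour 1 and that the other variables contain only colour 2. From then on it uses only colour 2. It accepts if T accepts and `out` grows infinitely often.

By copylessness, the weight is the number of letters preceding the letter coloured 1 in `out`. Conversely, a run of T can be coloured according to the final positions of its letters. ∎

We next use weights (w₀,w₁,w₂), and call a run *balanced* if w₁ = w₂.

For functionality, run two copies of J on the same input, with different values of `val` and with weights w₁ and w₂. Then T is not functional exactly when this system has a balanced accepting run.

Now suppose that T defines a function f. The *comparison system* M runs three copies J₀, J₁, J₂ of J and requires `val`₁ ≠ `val`₂.

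- In phase one, all copies read the same letter, and each step adds 1 to w₀.
- At any time, possibly at the start, M may pass permanently to phase two. There J₀ is dropped and J₁, J₂ read independent inputs.

The weights w₁,w₂ are those of J₁,J₂. The system accepts in phase two if both J₁ and J₂ accept.

Call a finite word *i-ambiguous* if it has two extensions in dom f whose images differ at position i. Since J₀ can imitate J₁,

> (1) M has an accepting run of weight (n,i,i) if and only if some word of length n is i-ambiguous.

Let S be a set of registers and G a set of states. An **(S,G)-sequence** is a sequence ρ₁,ρ₂,… of accepting runs such that:

- for some fixed i, all the runs have w₁ = w₂ = i;
- for each time t, the state and the S-values of ρₙ at time t are eventually independent of n;
- the limit state belongs to G for infinitely many t.

**Lemma 2.** Each property below fails for f exactly when M has an (S,G)-sequence for the indicated sets.

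| Property | S | G |
|---|---|---|
| uniform continuity | ∅ | phase-one states |
| Cauchy continuity | the input register of J₀ | phase-one states |
| continuity | all registers of J₀ | phase-one states in which J₀ is accepting |

*Proof.* Uniform continuity fails exactly when, for some i, there are arbitrarily long i-ambiguous words. Cauchy continuity fails exactly when, for some i, all prefixes of some infinite word x are i-ambiguous. Continuity fails exactly when such an x can be chosen in dom f.

Given these words, take runs of M that read them in phase one. In the last case, let J₀ follow a fixed accepting run on x. Pass to a subsequence on which the states converge.

Conversely, in an (S,G)-sequence the length of phase one tends to infinity. In the last two cases the inputs converge to some x. In the last case the runs of J₀ converge to an accepting run on x. ∎

## 3. Lassos and patterns

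Over an oligomorphic domain, the *type* of a configuration consists of its state and the orbit of its valuation.

A **lasso** is a pair (γ,δ) of finite runs such that:

- γ starts in an initial state;
- δ is nonempty, has weight zero, and starts in an accepting state;
- the end of γ and both ends of δ have the same type.

Its weight is the weight of γ.

A **pattern** for (S,G) is a quadruple (α,β,γ,δ) of finite runs such that:

- α starts in an initial state;
- β is nonempty, has w₁ = w₂ = 0, and starts in G;
- the end of α, both ends of β, and the start of γ have the same type;
- γ and δ satisfy the last two conditions for a lasso;
- w₁(α) + w₁(γ) = w₂(α) + w₂(γ).

**Proposition 3.** Over an oligomorphic domain, accepting runs and lassos have the same set of weights. An (S,G)-sequence exists if and only if a pattern exists. In particular, its existence does not depend on S.

*Proof.* An accepting run repeats an accepting type after its weights have vanished, which gives a lasso. Conversely, runs with matching end types can be concatenated after applying automorphisms. Thus a lasso gives a run γδ^ω.

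In the same way, a pattern gives runs αβⁿγδ^ω in which the part αβⁿ is a prefix of one fixed infinite run. These form an (S,G)-sequence for every S.

Given an (S,G)-sequence, pass to a subsequence on which the transition and the type at each time converge. The limit transitions have finite total w₁ and w₂. Choose times t < t′, after these weights have vanished, with equal limit types and state in G. For large n, cutting ρₙ at t and t′ gives α and β. The rest of ρₙ supplies γ and δ. ∎

## 4. Patterns over partial orders

Over a finitary poset, a loop with equal order types at its ends need not be iterable. We now identify the additional conditions. Throughout, we add a register that always holds ⊥, and we put it in S.

### 4.1 The criterion

A *block* is a finite run over a finite poset, each of whose elements occurs as a register value. The *type* of a configuration is now its state together with the induced preorder on X.

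A *marked block* also has a downward closed set of *small* elements containing all values of registers in S. A *marked type* also records which registers are small. Informally, the small values are those that must converge in an (S,G)-sequence.

Let a marked block have first valuation c and last valuation c′. An element p is *stationary* if

  p ≤ c(r) ⇔ p ≤ c′(r) for every r ∈ X.

Consider the following conditions, for all elements p and all r,s ∈ X.

> **(L1)** If p ≤ c(r), c′(r) ≤ c(s), and c(s) is small, then p is stationary.
>
> **(L2)** If p ≤ c(r), c′(r) ≤ c(s), and p is small, then p ≤ c′(s).

Define lassos and patterns as in Section 3, using blocks, with these additions.

- The block δ satisfies (L1), with all its elements regarded as small.
- The blocks α and β are marked. The end of α and both ends of β have the same marked type.
- In a **U-pattern**, β satisfies (L1). In a **W-pattern**, β satisfies (L1) and (L2).

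These definitions do not mention the domain.

**Proposition 4 (extraction).** Let P⁺ be a finitary poset and let P be a downward closed subset.

1. The weight of any accepting run over P⁺ is the weight of a lasso.
2. An (S,G)-sequence over P⁺ whose limit S-values lie in P yields a U-pattern. If P is well-quasi-ordered, it yields a W-pattern.

**Proposition 5 (realisation).** Let P be a finitary poset in which Sub embeds.

1. The weight of any lasso is the weight of an accepting run over P.
2. A W-pattern yields an (S,G)-sequence over P. If Fin embeds in P, so does a U-pattern.

### 4.2 Proof of Proposition 4

We begin with part 2. Call a pair (r,t) ∈ X×ℕ a *node*. Pass to a subsequence on which every transition, and every comparison between the values of two nodes, is eventually constant. This defines a limit preorder ≤ on nodes.

Call a node *small* if it is below a node of S×ℕ. The values of a small node eventually lie in ↓a for some a ∈ P, which is a finite subset of P. After passing to a further subsequence, each small node has an eventually constant value in P. Hence the small nodes, modulo equivalence, form a subposet of P.

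Consider times at which the limit state is in G and after which the limit transitions have w₁ = w₂ = 0. By Ramsey's theorem there are such times t₀ < t₁ < ⋯ with the same marked type, for which the relation

  {(r,s) : (r,tⱼ) ≤ (s,tᵢ)}

is the same for all i < j.

Let E be the set of nodes below some small node at time t₀. It has finitely many equivalence classes. By thinning t₁,t₂,…, we may therefore assume that

  {(p,r) ∈ E×X : p ≤ (r,tⱼ)}

is the same for all j ≥ 1.

For every m ≥ 1, the segment from tₘ to tₘ₊₁ satisfies (L1). Indeed, the hypotheses of (L1) and the choice of times give p ≤ (r,tₘ) ≤ (s,t₀), with (s,t₀) small. Thus p ∈ E, so p is stationary.

If P is well-quasi-ordered, put

  Dₘ(r) = {small nodes p : p ≤ (r,tⱼ) for some j ≥ m}.

For each r these sets form a decreasing chain of downward closed sets in a well-quasi-order, so they stabilise. Choose m ≥ 1 beyond stabilisation for all r. Under the hypotheses of (L2), we have p ∈ Dₘ(r) = Dₘ₊₂(r). Hence, for some j ≥ m+2,

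  p ≤ (r,tⱼ) ≤ (s,tₘ₊₁).

This is the conclusion of (L2).

Choose n such that the transitions and comparisons of ρₙ agree with the limit up to time tₘ₊₁. Cutting ρₙ at tₘ and tₘ₊₁ gives the marked blocks α and β.

Finally, apply the argument for (L1) to the single run ρₙ, regarding all its nodes as small. This is valid because P⁺ is finitary. Use accepting times later than tₘ₊₁ and later than the last nonzero weight. This produces δ, and γ is the segment between β and δ.

This last step, applied to an arbitrary accepting run, also proves part 1. ∎

### 4.3 Gluing blocks

Take a finite or infinite sequence of blocks whose types match at each boundary. On their disjoint union, let ⊑ be the least preorder that contains the block orders and identifies the two values of each register at each boundary.

**Lemma 6.** If u ⊑ v, some witnessing chain crosses each boundary between the blocks of u and v exactly once, and crosses no other boundary. In particular, ⊑ induces the original order on each block.

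*Proof.* Take a chain with the fewest crossings. If it reverses direction, it enters a block through a register r and leaves through a register s on the same boundary. The value of r is then at most that of s. The same inequality holds on the other side of the boundary, so two crossings can be removed. ∎

Consequently, along consecutive marked blocks with matching marked types, the small elements are downward closed for ⊑.

### 4.4 A coding lemma for binary words

Let 𝒦_N be the family of subsets of [1,N] that are intervals, possibly empty, or complements of singletons. Order it by inclusion. These posets are variants of Kelly's posets of unbounded dimension [11].

**Lemma 7.** Fix d and e. For all N₁,…,Nₑ ≥ 1 there is an embedding

  Φ : ℕᵈ × 𝒦_{N₁} × ⋯ × 𝒦_{Nₑ} → Sub

such that Φ(z,∅,…,∅) does not depend on N₁,…,Nₑ.

*Proof.* **One set.** For I ∈ 𝒦_N define a word k(I) as follows.

| I | k(I) |
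|---|---|
| ∅ | ε |
| a nonempty interval [s,t] ≠ [1,N] | a^t b^(N+1−s) |
| [1,N]∖{s}, with 1 < s < N | a^(s−1) b^N a^N b^(N−s) |
| [1,N] | a^N b^N a^N b^N |

The map k is monotone. In particular, an interval avoiding s embeds in the first two or the last two runs of letters of the third word. Also, for j ∈ [1,N], we have a^j b^(N+1−j) ≼ k(I) exactly when j ∈ I. So k is an embedding.

**Several sets.** Choose H > 4(N₁+⋯+Nₑ). For **I** = (I₁,…,Iₑ), put B(**I**) = ε if all the sets are empty, and otherwise

  B(**I**) = ∏ᵢ k(Iᵢ) a^H b^H.

This map is monotone. To see that it reflects the order, consider a subword embedding of a nonempty B(**I**) in B(**I′**). Call the displayed factors a^H and b^H *separators*.

The words k(I′ᵢ) have total length less than H. Each source separator therefore sends some letter into a target separator. Both words have 2e alternating separators, so the j-th source separator meets the j-th target separator.

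For i > 1, the factor b^H k(Iᵢ) a^H is thus mapped after a letter of the preceding target separator a^H, and before a letter of the following target separator b^H. It begins with b and ends with a, so it is mapped into b^H k(I′ᵢ) a^H. For i = 1 the same holds without the initial b^H. Common prefixes and suffixes cancel in the subword order, so k(Iᵢ) ≼ k(I′ᵢ). Hence B is an embedding.

**The numbers.** The word B(**I**) has at most h = 3e maximal runs of a's. Put

  A(z) = ∏ᵢ (a^(zᵢ+1) b)^(2h+1) and Φ(z,**I**) = A(z)B(**I**).

This map is monotone. Suppose that Φ(z,**I**) ≼ Φ(z′,**I′**). The words A(z) and A(z′) end in b and have equally many b's, or are both empty. Therefore B(**I**) ≼ B(**I′**).

Let φ(j) be the index of the target a-run that receives the last letter of the j-th a-run of A(z), and put φ(0) = 0. Distinct source runs use distinct target runs. Hence φ(j)−j is nondecreasing and lies in [0,h].

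Suppose that zᵢ > z′ᵢ. Each of the first h+1 runs in the i-th factor of A(z) ends in the i-th factor of A(z′), whose runs are shorter. Each therefore uses at least two target runs. Then φ(j)−j increases h+1 times, which is impossible. So z ≤ z′. ∎

### 4.5 Proof of Proposition 5

We prove part 2. Part 1 is the same construction with α and β omitted.

There are two cases. In *case U* we have a U-pattern and Fin embeds in P. In *case W* we have a W-pattern.

Glue copies of the blocks in the order

  α, β₁, …, βₙ, γ, δ₁, δ₂, …

to obtain a preorder Vₙ. We construct a monotone map Vₙ → P that preserves ⊥ and reflects the order *within each block*. Any such map preserves all guards, so it gives an accepting run with the required weights.

For an element p of β or δ, let pⱼ be its j-th copy, and put

  L_p(v) = {j : pⱼ ⊑ v}.

This set is monotone in v. We need three facts.

**(F1)** *If p and q belong to the same loop, p is stationary, and pⱼ ⊑ qₗ, then p ≤ q.*

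Let Y = {r : p ≤ c(r)} = {r : p ≤ c′(r)}. For j ≠ l, a chain from Lemma 6 first crosses a boundary at a register of Y. By transitivity in the loop block, every later crossing is also at a register of Y. Hence p ≤ q. The case j = l is part of Lemma 6.

**(F2)** *Let p be non-stationary. Then L_p(v) ⊆ [1,l+1] in each of these situations:*

- *p ∈ β, and v is a small element of βₗ, or of α with l = 0;*
- *p ∈ δ, and v lies in δₗ, or before δ₁ with l = 0.*

If j ≥ l+2, a chain from pⱼ to v crosses the whole (j−1)-th copy backwards. This gives p ≤ c(r) and c′(r) ≤ c(s) for some r,s. The element c(s) is small: by downward closure in the first situation, and by convention in the second. This contradicts (L1).

**(F3)** *In case W, let p,q ∈ β with p small. If pⱼ ⊑ qₗ and j−l is even and nonnegative, then p ≤ q.*

For j > l, put m = j−l−1, which is odd. Lemma 6 gives registers r₀,…,rₘ such that

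  p ≤ c(r₀), c′(rᵢ) ≤ c(rᵢ₊₁) for i < m, and c′(rₘ) ≤ q.

By (L2), p ≤ c′(r₁). If m > 1, then p ≤ c(r₂), so (L2) gives p ≤ c′(r₃). Continuing in this way, p ≤ c′(rₘ) ≤ q.

**Coordinates.** For each element p ≠ ⊥ of the four blocks, define monotone functions of v ∈ Vₙ as follows.

- **(a)** If p is in α or γ, take the indicator of p ⊑ v.
- **(b)** If p is stationary in β or δ, take the indicator of L_p(v) ≠ ∅.
- **(c)** If p is non-stationary in δ, take two functions: the largest even and the largest odd member of L_p(v), with value 0 if there is none. These are finite by (F2). In case W, do the same for every small non-stationary p in β.
- **(d)** For every remaining p in β, take the set L_p(v) itself.

Together these functions define a monotone map hₙ : Vₙ → ℕᵈ × Finᵉ, where d and e do not depend on n. It sends ⊥ to the least tuple.

The map hₙ reflects the order within each block. Suppose that p ≰ q in a block, which we take to be the l-th copy if it is a loop. In case (a) the indicator separates the two elements. In case (b) it does so by (F1). In case (c), the coordinate with the parity of l is at least l at pₗ, and is less than l at qₗ by (F2) or (F3). In case (d), l ∈ L_p(pₗ)∖L_p(qₗ).

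Now fix a small element v of βₗ, or of α with l = 0. By (F2), all numerical coordinates of hₙ(v) are at most l+1, and all its set coordinates are contained in [1,l+1]. Thus hₙ(v) takes finitely many values as n varies. In case W the set coordinates are empty, since they belong to elements p that are not small.

**Mapping into P in case U.** Compose hₙ with a fixed embedding of the finitary poset ℕᵈ × Finᵉ into P.

**Mapping into P in case W.** Define two relations on X from β:

  R₊ = {(r,s) : c(r) ≤ c′(s)} and R₋ = {(r,s) : c′(r) ≤ c(s)}.

Powers of a relation on a finite set are eventually periodic. Choose t and K > 2t such that R^(m+K) = R^m for both relations and all m ≥ t.

Give v the index l if it lies in βₗ, index 0 if it lies in α, and index n+1 otherwise. Let p ∈ β. By Lemma 6, whether pⱼ ⊑ v depends on j only through R₊^(l−j−1) when j < l, and only through R₋^(j−l−1) when j > l.

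Within a residue class modulo K, membership in L_p(v) is therefore constant for j < l−t and constant for j > l+t. At most one member of the class lies in between. If we renumber the class as [1,N], its intersection with L_p(v) belongs to 𝒦_N.

For n ≥ K, split each set coordinate into its K residue classes. Apply Lemma 7, followed by a fixed embedding of Sub into P. A fixed small element still has finitely many images as n varies, because its set coordinates are empty.

**Conclusion.** In both cases, redefine the image of the least tuple to be ⊥. This keeps the map on tuples an embedding. We obtain accepting runs over P with a common value of w₁ = w₂.

Their states converge to those of αβ^ω, which visits G infinitely often. At each fixed time, their S-values range over a finite set. A diagonal subsequence is therefore an (S,G)-sequence. ∎

## 5. Algorithms and moduli

We prove the upper bounds of Theorem A(1), and Theorem A(2), in cases (O), (U) and (W).

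### Graphs of types

Let Γ be the graph of types whose weighted edges are given by one-step runs, or by one-step blocks in the poset cases. Its sources are the initial types. Its targets are the types that admit a loop δ as in a lasso.

Every path lifts to a finite run or a block, using automorphisms or Lemma 6. By Propositions 3–5, the weights of source–target paths are exactly the weights of accepting runs.

For patterns, use a graph with two layers. The first layer simulates α, using marked types in the poset cases, and contains the sources. The second layer is Γ and contains the targets. A zero-weight edge passes from a type in the first layer to the same unmarked type in the second whenever it admits a loop β. A pattern exists exactly when this graph has a balanced source–target path.

Whether a type admits β or δ is a reachability question. To enforce (L1) and (L2), add two unchanging copies of X. Require the first to equal the first valuation c, and the second to equal the last valuation c′. Every element of a block is a register value at some time. Hence (L1) and (L2) become conditions on each individual type along the path.

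All these graphs are computable. For posets and for domains with polynomial orbits, their vertices have polynomial-length descriptions. Their edges, sources and targets are then recognisable in polynomial space.

### Balanced paths

**Lemma 8.** Consider an explicit graph with two integer edge weights b and g, written in unary. The following problems are in NL:

1. Is there a source–target path with b = 0?
2. Is g unbounded above on such paths?

*Proof.* For the first problem, store the absolute value of the running b-weight in a counter and its sign in the state. In an m-state one-counter system with unit updates and zero tests, reachability between configurations with counter zero has a witness of length O(m²) [12]. This gives an NL algorithm.

We claim that g is unbounded exactly when some source–target path with b = 0 meets either

- a simple cycle C with b(C) = 0 and g(C) > 0, or
- simple cycles C₊ and C₋ with b(C₊) > 0 > b(C₋) and g(C₊)/b(C₊) > g(C₋)/b(C₋).

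In the first case, repeat C. In the second, repeatedly insert |b(C₋)| copies of C₊ and b(C₊) copies of C₋. This preserves b and increases g.

Suppose neither case occurs. For the vertex set U of any source–target path with b = 0, there is a real μ_U such that g(C) ≤ μ_U·b(C) for all simple cycles C inside U. Deleting cycles from the path does not decrease g − μ_U·b. Its g-weight is therefore bounded by the maximum of g − μ_U·b over simple paths. There are finitely many sets U, which proves the claim.

To test the claim, guess the cycles as closed walks of length at most the number of vertices. Store their weights and base vertices. Then solve the first problem with two extra bits recording visits to these vertices. ∎

On our exponentially large graphs, Lemma 8 gives PSPACE algorithms. Take b = w₁−w₂. Part 1, together with Section 2, decides functionality, continuity, Cauchy continuity and uniform continuity. Emptiness is ordinary reachability in the graph of J.

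By (1), f is θ-Hölder exactly when θn−i is bounded above over the weights (n,i,i) of accepting runs of M. After clearing denominators, part 2 decides this.

### The optimal modulus

By (1),

  m_f(i) = sup {n+1 : M has an accepting run of weight (n,j,j) with j < i},

where sup ∅ = 0. By Parikh's theorem [13], the set of path weights of a finite graph is effectively Presburger-definable. Hence so is m_f.

If f is uniformly continuous, m_f is finite everywhere. A Presburger-definable function ℕ → ℕ is eventually affine on each residue class modulo some period, with computable rational coefficients. Since m_f is nondecreasing, all the slopes agree. Thus m_f(i) = λi + O(1). The displayed formula then shows that θn−i is bounded above exactly when θλ ≤ 1.

## 6. From continuity to computability

We prove Theorem A(3) in cases (U), (W) and (O).

### Partial orders

The method of [1] solves a *next-letter problem*: does a given input prefix determine the next output letter? Over Sub this problem is undecidable when the transducer is part of the input.

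Indeed, the existential theory of Sub with word constants is undecidable [10]. A transducer can copy its input on condition that the first k letters satisfy a given existential formula. A prefix consisting of k constants is then k-ambiguous exactly when they satisfy the formula.

We use a decidable over-approximation instead. For a finite word u over P, let I be the finite downward closure of ⊥ and the letters of u. Consider the accepting runs of J that have weight i and input extending u, over *any* finitary poset containing I as a downward closed subposet. Let Out(u,i) ⊆ I ∪ {∗} be the set of their values of `val`, where every value outside I is replaced by ∗.

This set is computable. Add unchanging registers holding a copy of I, and require their order to be that of I. Require every register value below one of them to equal one of them. Also require the input to start with the copy of u, and impose the desired condition on `val`. Accepting runs of this system, restricted to the values they use, are exactly the runs in question up to renaming. By Propositions 4(1) and 5(1), such a run exists over some finitary poset exactly when there is a lasso of weight i.

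The machine works as follows. After reading each prefix u, including the empty one, it repeats this step as long as it applies:

> If i letters have been written and Out(u,i) = {a} with a ∈ I, write a.

Every letter written is correct, because actual runs over P are among those considered.

Suppose the step does not apply at (u,i), where u is a prefix of a word in dom f. The set Out(u,i) is nonempty, so it contains ∗ or two elements of I. Take two corresponding runs, using two copies of one run in the case of ∗. Rename their values outside I to be new and disjoint. The two runs now have different values of `val`.

Attach their posets to P along I. The union of the orders is a finitary partial order in which P is downward closed, because I is downward closed in every piece. Over this poset, M has an accepting run of weight (|u|,i,i) that reads u in phase one. The construction can be carried out for countably many prefixes at once, giving a single poset P⁺.

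Suppose that the machine writes only i letters on some x ∈ dom f. Apply the construction to all long prefixes of x, letting J₀ follow a fixed accepting run on x over P. After passing to a subsequence, we obtain a sequence as in the continuity row of Lemma 2. It is a sequence over P⁺ with limit values in P. Propositions 4(2) and 5(2) give such a sequence over P itself. Hence f is not continuous.

If x lies only in the closure of dom f, let J₀ imitate J₁. The same argument shows that f is not Cauchy continuous.

Finally, if the step does not apply at (u,i), Propositions 4(1) and 5(1) give a run of M over P with weight (|u|,i,i). Thus |u| < m_f(i+1), so the machine attains the optimal modulus.

### Oligomorphic domains

Given i and a prefix u of a word in dom f, we can compute *some* value f(y)[i] with y extending u. Enumerate finite runs of J that start in an initial state, have weight i, and read an extension of u. Stop at one which, after reading u, visits more accepting configurations than there are types. An accepting type repeats, so a prefix of this run extends to an accepting run with the same weight and the same `val`.

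If f is uniformly continuous, perform this search for position i after reading m_f(i+1) letters. This also covers Cauchy continuity, which coincides with uniform continuity by Lemma 2 and Proposition 3.

Now let f be continuous, with input x ∈ dom f. For position i, search by dovetailing for an n and an initial run of J on the first n letters of x whose transition sequence π satisfies the following condition:

> M has no accepting run of weight (n,i,i) in which J₀ follows π.

The condition is decidable by Section 5. When it holds, the prefix is not i-ambiguous, so the preceding search returns f(x)[i].

The dovetailing terminates. Otherwise the prefixes of an accepting run on x would give an (∅,G)-sequence, with G as in the continuity row of Lemma 2. By Proposition 3 the choice of S is irrelevant, so f would not be continuous.

## 7. Completing the proof of Theorem A

**The natural numbers.** Rewrite the guards over (ℕ,<,0) as positive Boolean combinations of < and =. Interpret the resulting transducer over Fin as well. The maps

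  ι(n) = {0,…,n−1} and κ(A) = Σ_{a∈A} 2ᵃ

are injective, strictly monotone, and preserve the least element. They therefore map runs to runs in both directions. They also preserve distances between words.

Thus emptiness, functionality, all the continuity properties and the optimal modulus agree over the two domains. A machine over Fin gives one over ℕ by applying ι to the input and ι⁻¹ to the output. Case (N) follows from case (U).

**Lower bounds.** Nonemptiness of register automata with equality on finite words is PSPACE-hard [14]. Given such an automaton, simulate it on guessed data alongside a fixed transducer T₀, and require both to accept. The resulting relation is that of T₀ if the automaton is nonempty, and is empty otherwise.

For emptiness and functionality, choose any non-functional T₀. For the other properties, let T₀ output x[0]^ω if x[0] occurs again in x, and x[1]^ω otherwise. This function is discontinuous, so it has none of the properties. The empty function has them all. ∎

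## 8. Proof of Theorem B

**Part 1.** By Propositions 4(1) and 5(1), a system has the same accepting weights over all finitary posets in which Sub embeds. The accepting weights of the systems in Section 2 determine emptiness, functionality and m_f. They therefore also determine uniform and Hölder continuity. Apply Theorem A over Fin.

**Part 2.** For k ≥ 3, the *crown* Cₖ has elements aⱼ and bⱼ, indexed modulo k. Its only strict inequalities are aⱼ < bⱼ and aⱼ < bⱼ₊₁.

Number the Turing machines by k ≥ 3. Form P by placing ⊥ below the following pairwise incomparable components:

- the nonempty binary words under the subword order;
- for each pair (k,s) such that machine k halts in exactly s steps, a copy of Cₖ placed below all nonempty finite intervals of ℕ, the intervals being ordered by inclusion.

This poset is finitary, effectively presented, and contains Sub.

A component built from Cₗ contains a copy of Cₖ only if k = l. Indeed, the incomparability graph of a crown is connected, so a copy lies wholly in Cₗ or wholly among the intervals. The first alternative forces k = l, since the comparability graphs are cycles.

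The second alternative is impossible. Take the leftmost of the pairwise incomparable intervals aⱼ. An interval containing it and the farther of aⱼ₋₁, aⱼ₊₁ also contains the nearer one. But each upper element of a crown is above only two lower elements.

Define fₖ on inputs whose first letter lies above a copy of Cₖ, as follows.

- If x contains no ⊥, put fₖ(x) = x[0]^ω.
- If its first ⊥ is at position n, put fₖ(x) = ⊥^ω, provided there are z₀ ≥ ⋯ ≥ zₙ with x[t] ≤ zₜ and x[t] ≰ zₜ₊₁ for all t < n.

The function is undefined elsewhere. An NRT for it can be constructed from k: it guesses the case, the crown, and the successive values zₜ.

In the second case, all letters before the first ⊥ lie below z₀, and hence in one component. Moreover, x[t] ≰ x[t′] for t < t′ < n, since x[t′] ≤ zₜ₊₁.

Suppose machine k halts. Take x = {0}{1}{2}⋯ in its component. Its prefix of length n, followed by ⊥^ω, belongs to the second case, with zₜ = [t,n]. Hence fₖ is discontinuous at x. It is therefore neither Cauchy continuous nor computable.

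Suppose machine k does not halt. Then every input in the domain starts in the subword component. Read the input until one of the following appears:

- the letter ⊥;
- a letter in another component;
- a pair t < t′ with x[t] ≤ x[t′].

Higman's lemma guarantees that one of them appears. Output ⊥^ω in the first event and x[0]^ω in the other two. This machine Cauchy computes fₖ, so fₖ has all three properties.

All three properties are therefore undecidable over P. ∎
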